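\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R_+}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\taue}{\tau_{\mathcal E}}
\newcommand{\pa}{\phi_{\mathrm a}}
\newcommand{\pr}{\phi_{\mathrm r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

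\begin{document}

\title{Reflecting diffusions in generalized parabolic domains: sharp criteria for explosion, strong laws and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A driftless diffusion in the domain $\{(x,y):\|y\|\le b(x)\}$ is pushed along the axis by oblique reflection. We find necessary and sufficient conditions on $b$ for explosion, for the weak and strong laws of large numbers, and for asymptotic normality of passage times. No growth or regularity condition is placed on $b$ at infinity, and the coefficients need not converge. Explosion occurs exactly when $b$ is integrable. The strong law is decided by an integral test, whose threshold among regular profiles is $x/\log\log x$. These results extend a theorem of Menshikov, Mijatovi\'c and Wade. We also establish the non-Gaussian almost-sure limit that Mijatovi\'c, Sauzedde and Wade predicted for narrow domains.
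\end{abstract}

\section{Introduction}

A diffusion without drift can be carried to infinity by its boundary alone. Let $Z=(X,Y)$ be a driftless diffusion in
\[
\cD:=\{z=(x,y)\in\RP\times\R^d:\|y\|\le b(x)\},
\]
whose reflection has a positive component along the $x$-axis, and put
\[
B(r):=\int_0^r b(x)\,\ud x,\qquad \Gamma(r):=\int_0^r b(x)^3\,\ud x .
\]
Menshikov, Mijatovi\'c and Wade \cite[Thm~2.2]{MMW} proved that $Z$ explodes if $B(\infty)<\infty$, and that otherwise $B(X_t)/t$ converges almost surely to an explicit constant. They assume that the axial and radial components of the reflection and the transverse variance converge at infinity, and that
\begin{equation}\label{eq:D2}
b'(x)\to0,\quad b''(x)\to0,\quad b(x)b''(x)\to0,\quad \limsup_{x\to\infty}\frac{xb'(x)}{b(x)}<1 .
\end{equation}
This paper determines what is true without these assumptions.

Later work has refined the conclusion for profiles $b(x)\sim a_\infty x^\beta$, under stronger hypotheses. Mijatovi\'c, Sauzedde and Wade \cite{MSW} proved a central limit theorem for $\beta\in(-1/3,1)$, assuming polynomial rates of convergence for the data. They showed that it fails for $\beta\in(-1,-1/3)$, and predicted an almost-sure, non-Gaussian limit in that range. Mijatovi\'c and Virgili \cite{MV} obtained $L^2$ convergence for $|\beta|<1$ and applied it to time-changed processes. Normal and asymptotically normal reflection, which behave differently, are treated in \cite{Pinsky,BMW}.

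The following picture suggests what to expect. Cut the domain into pieces whose lengths are comparable to their widths $b_k$. Crossing piece $k$ should take a time of order $b_k^2$, with an exponential tail, and the process should forget its transverse position along the way. The passage time $\sigma_r$ to level $r$ then resembles a sum $\sum_k b_k^2\zeta_k$ with independent exponential variables $\zeta_k$. This sum has mean of order $B(r)$ and variance of order $\Gamma(r)$. By analogy with such sums, one expects:
\begin{itemize}
\item[(i)] explosion if and only if $B(\infty)<\infty$;
\item[(ii)] in the non-explosive case, a weak law if and only if $b^2=o(B)$;
\item[(iii)] a strong law if and only if the probabilities $\exp(-\eps B/b^2)$ of long delays are summable over the dyadic scales of $B$;
\item[(iv)] Gaussian fluctuations if and only if $\Gamma(\infty)=\infty$ and $b^4=o(\Gamma)$.
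\end{itemize}
We prove all four statements. The only assumption at infinity, beyond those used to construct the process, is that the axial and inward radial components of the reflection stay bounded away from zero. The main difficulty is that the domain may consist of chambers and necks of very different sizes, so that there is no limiting cylinder with which to compare it.

Several ideas are borrowed. Our Lyapunov functions descend from those of \cite{MMW}, as does the device of perturbing a parameter in both directions to control the sign of the boundary term. Chains embedded at successive cross-sections were used for diffusions in cusps by Costantini and Kurtz \cite{CK}. Section~\ref{sec:conc} adapts the martingale proof of Dobrushin's central limit theorem in \cite{SV}. The test in (iii) has the form of Prokhorov's criterion for independent summands \cite{Prokhorov}, and related questions for one-dimensional diffusions are studied in \cite{KKR}.

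\section{Model and main results}

Fix $d\ge1$. Let $e_x$ be the axial unit vector, $n(z)$ the inward unit normal at $z\in\partial\cD$, and $S_r:=\{(x,y)\in\cD:x=r\}$ the cross-section at level $r$. We consider
\begin{equation}\label{eq:SDE}
Z_t=z+\int_0^t\Sigma^{1/2}(Z_s)\,\ud W_s+\int_0^t\phi(Z_s)\,\ud L_s,\qquad 0\le t<\taue,
\end{equation}
where $W$ is a Brownian motion in $\R^{d+1}$ with filtration $(\cF_t)$, and $L$ is continuous, non-decreasing, and increases only when $Z\in\partial\cD$. Here $\sigma_r:=\inf\{t:X_t\ge r\}$ and $\taue:=\lim_{r\to\infty}\sigma_r$. The first three assumptions are those under which \cite{MMW} constructs the process.
\begin{description}
\item[(D$_1$)] The function $b$ is continuous on $\RP$, positive and $C^2$ on $(0,\infty)$, and $b(0)=0$. As $x\to0$, $\liminf bb'>0$ and $b''/(b')^3$ has a limit in $(-\infty,0]$.
\item[(C)] The covariance $\Sigma$ is bounded and Lipschitz, and $\Sigma\ge\delta I$ for some $\delta>0$.
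\item[(V)] The field $\phi$ is $C^2$, $\|\phi\|_\infty<\infty$, and $\inf_{\partial\cD}\langle\phi,n\rangle>0$.
\end{description}
Under these assumptions $\cD$ is a $C^2$ domain, \eqref{eq:SDE} has a pathwise unique strong solution, $Z$ is strong Markov, and $X_t,L_t\to\infty$ as $t\uparrow\taue$ on $\{\taue<\infty\}$ \cite[Lem.~4.3, Thm~A.1]{MMW}. We write $\Pr_z$ for the law started from $z$.

Write $\phi=(\pa,\phi_\perp)\in\R\times\R^d$, let $\pr:=-\langle\phi_\perp,y/\|y\|\rangle$ be the inward radial component, and let $\Sigma_\perp$ be the $d\times d$ block of $\Sigma$ in the $y$-coordinates. Our one further standing assumption is the following.
\begin{description}
\item[(R)] There exist $\kappa,x_0>0$ such that $\pa\ge\kappa$ and $\pr\ge\kappa$ on $\partial\cD\cap\{x\ge x_0\}$.
\end{description}
\emph{Assumptions (D$_1$), (C), (V) and (R) are in force throughout, and the starting point $z\in\cD$ is arbitrary.}

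\begin{theorem}\label{thm:explosion}
If $B(\infty)<\infty$, then $\sup_{z\in\cD}\E_z\taue<\infty$. If $B(\infty)=\infty$, then $\taue=\infty$, $\Pr_z$-a.s.
\end{theorem}

Let $T(r):=\E_0\sigma_r$ be the mean passage time from the origin. The strong law is governed by the integral test
\begin{equation}\label{eq:I}
\int_1^\infty\exp\Bigl(-\eps\,\frac{B(x)}{b(x)^2}\Bigr)\frac{b(x)}{B(x)}\,\ud x<\infty\quad\text{for every }\eps>0. \tag{I}
\end{equation}

\begin{theorem}\label{thm:lln}
Suppose that $B(\infty)=\infty$.
\begin{itemize}
\item[(i)] If $b^2=o(B)$, then $T(r)\asymp B(r)$, and both $\sigma_r/T(r)$ and $T(X_t)/t$ tend to $1$ in probability. Otherwise there is no function $f$ for which $\sigma_r/f(r)\to1$ in probability.
\item[(ii)] If \eqref{eq:I} holds, then $b^2=o(B)$ and $T(X_t)/t\to1$, $\Pr_z$-a.s. If \eqref{eq:I} fails, then $\Pr_z(f(X_t)/t\to1)=0$ for every function $f$.
\end{itemize}
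\end{theorem}

To identify $T$ explicitly we ask that the domain be nearly cylindrical on its own scale and that the coefficients stabilize. Limits as $x\to\infty$ are uniform in $y$.
\begin{description}
\item[(D$_*$)] $\sup_{0\le h\le b(x)}|b(x+h)/b(x)-1|\to0$. This holds, for instance, if $b'\to0$.
\item[(A$_*$)] There exist $v>0$ and $\psi\in C^2(\R^d)$ such that
\[
\tfrac12\tr\bigl(\Sigma_\perp\nabla^2\psi(y/b(x))\bigr)\to v\ \text{ on }\cD,\qquad \pa+\langle\phi_\perp,\nabla\psi(y/b(x))\rangle\to0\ \text{ on }\partial\cD .
\]
\end{description}
The assumption on the coefficients in \cite{MMW} is the following.
\begin{description}
\item[(A)] $\tr\Sigma_\perp\to\sigma^2$, $\pa\to s_0$ and $\pr\to c_0$, for constants $\sigma^2,s_0,c_0>0$.
\end{description}
It implies (R), and it implies (A$_*$) with $\psi(y)=s_0\|y\|^2/(2c_0)$ and $v=s_0\sigma^2/(2c_0)$.

\begin{theorem}\label{thm:speed}
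Suppose that $B(\infty)=\infty$ and that (D$_*$) and (A$_*$) hold. Then $\E_z\sigma_r\sim B(r)/v$, and
\[
B(X_t)/t\to v\quad\text{and}\quad B(\|Z_t\|)/t\to v\quad\text{in probability.}
\]
These two limits hold almost surely if and only if \eqref{eq:I} holds. If \eqref{eq:I} and (A) hold, then also $s_0L_t/X_t\to1$, $\Pr_z$-a.s.
\end{theorem}

The next result needs only the standing assumptions. Put $V(r):=\Var_z\sigma_r$ and $\hat r_t:=\inf\{r:T(r)\ge t\}$.

\begin{theorem}\label{thm:clt}
Suppose that $B(\infty)=\infty$.
\begin{itemize}
\item[(i)] Some centring and scaling of $\sigma_r$ converges in law to $N(0,1)$ if and only if $\Gamma(\infty)=\infty$ and $b^4=o(\Gamma)$. In that case $V(r)\asymp\Gamma(r)$, and
\[
\frac{\sigma_r-T(r)}{\sqrt{V(r)}}\Rightarrow N(0,1),\qquad \frac{t-T(X_t)}{\sqrt{V(\hat r_t)}}\Rightarrow N(0,1).
\]
\item[(ii)] If $\Gamma(\infty)<\infty$, then $t-T(X_t)$ converges $\Pr_z$-a.s.\ to a limit $\Theta\in L^2$. Moreover $\E_ze^{\vartheta\Theta}=\infty$ for some $\vartheta>0$, so $\Theta$ is neither Gaussian nor constant.
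\end{itemize}
\end{theorem}

Part (ii) yields the behaviour predicted in \cite[\S1]{MSW}. For $\beta$ in the range below, the hypotheses of the corollary follow from those of \cite{MSW}.

\begin{corollary}\label{cor:MSW}
Let $\beta\in(-1,-1/3)$ and $a_\infty>0$. Suppose that $b(x)=a_\infty x^\beta+O(x^{(3\beta-1)/2})$, that $b'(x)=O(x^{\beta-1})$, and that (A) holds with errors $O(x^{(\beta-1)/2})$. Put $c_1:=((1+\beta)v/a_\infty)^{1/(1+\beta)}$. Then $t^{\beta/(1+\beta)}\bigl(X_t-c_1t^{1/(1+\beta)}\bigr)$ converges $\Pr_z$-a.s.\ to a non-constant, non-Gaussian limit.
\end{corollary}

\begin{remarks}
(a) Theorems~\ref{thm:explosion} and~\ref{thm:speed} contain \cite[Thm~2.2]{MMW}. Indeed, \eqref{eq:D2} implies (D$_*$), and gives $xb'\le\gamma b$ for some $\gamma\in(0,1)$ and all large $x$. Hence $b\le Cx^\gamma$, $xb\le CB$ and $B\le Cx^2$. Thus $B/b^2\ge cx^{1-\gamma}\ge cB^{(1-\gamma)/2}$, and \eqref{eq:I} follows.

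(b) Suppose that $B(\infty)=\infty$. If $b$ is bounded, then \eqref{eq:I} holds. If $b$ is bounded or satisfies (D$_*$), then $\Gamma(\infty)=\infty$ implies $b^4=o(\Gamma)$ (see Lemma~\ref{lem:smooth}), so the fluctuations are Gaussian exactly when $\int^\infty b^3=\infty$. This includes the critical exponent $\beta=-1/3$, which \cite{MSW} does not cover. There $t-T(X_t)$ is Gaussian on the scale $\sqrt{\log t}$.

(c) Condition (A$_*$) allows the reflection angle to vary around the boundary. For example, let $d=1$ and $\Sigma_\perp\to\sigma^2$, and let $(\pa,\pr)\to(s_\pm,c_\pm)$ on the two sides. A quadratic $\psi$ gives $v=\frac14\sigma^2(s_+/c_++s_-/c_-)$.

(d) The functions $T$ and $V$ are implicit in general. We do not claim that (D$_*$) is necessary for $T\sim B/v$. Nor do we recover the explicit variance and the joint limit with $Y$ that \cite{MSW} obtains under its stronger hypotheses.
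\end{remarks}

\begin{example}
Assume (A), and let $b(x)=x/(\log\log x)^\gamma$ for large $x$, where $\gamma>0$. Then $b'\to0$, $B/b^2\sim\frac12(\log\log x)^\gamma$ and $b/B\sim2/x$. So $B(X_t)/t\to s_0\sigma^2/(2c_0)$ in probability for every $\gamma>0$, but almost surely if and only if $\gamma>1$.

Next let $b(x)=x^\beta(2+\sin x)$ for large $x$, where $\beta\le0$. The process explodes if and only if $\beta<-1$. It obeys the strong law for $\beta\in[-1,0]$, and in this range its fluctuations are Gaussian if and only if $\beta\ge-1/3$. None of the profiles in this example satisfies \eqref{eq:D2}.
\end{example}

Section~\ref{sec:passage} estimates the time needed to cross a piece of the domain and proves Theorem~\ref{thm:explosion}. Section~\ref{sec:conc} establishes concentration of $\sigma_r$. Section~\ref{sec:limits} proves the remaining results. The proofs of the four deterministic lemmas are collected in Subsection~\ref{sec:det}.

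\section{Passage times and explosion}\label{sec:passage}

\subsection{Overview and notation}

We first replace $X$ by a coordinate that is a submartingale on the whole domain. We then find parts of the domain in which the process can be delayed and forgets its past, and complement this with upper bounds from a Lyapunov function.

The letters $c,C$ denote positive constants that depend only on $b,\Sigma,\phi$ and may change from line to line. Put $\cG f:=\frac12\tr(\Sigma\nabla^2f)$, $\partial_\phi f:=\langle\phi,\nabla f\rangle$ and $\|w\|_\Sigma^2:=w^\top\Sigma w$. It\^o's formula reads
\[
\ud f(Z_t)=\cG f\,\ud t+\partial_\phi f\,\ud L_t+\langle\nabla f,\Sigma^{1/2}\ud W_t\rangle .
\]
For $x>0$ the normal $n$ is a positive multiple of $(b'(x),-y/\|y\|)$, so (V) gives $\pa b'+\pr>0$. By (R), $b'\ge-\|\phi\|_\infty/\kappa$ on $[x_0,\infty)$. Also $b'(0+)=+\infty$ by (D$_1$). Hence, for some $m\ge1$,
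\begin{equation}\label{eq:slope}
b'\ge-m,\quad\text{and so}\quad b\ge b(x)/2\ \text{ on }[x,\,x+b(x)/(2m)].
\end{equation}
We have no upper bound on $b'$.

\subsection{An axial coordinate}

\begin{lemma}\label{lem:xi}
There exist $x_1>x_0$ and $\xi\in C^2(\cD)$ such that $\xi=x$ for $x\ge x_1$, $x\le\xi\le x_1$ for $x\le x_1$, and
\[
\cG\xi\ge0,\quad c\le\|\nabla\xi\|\le C\ \text{ on }\cD,\qquad \partial_\phi\xi\ge c\ \text{ on }\partial\cD .
\]
\end{lemma}

\begin{proof}
In a thin collar of $\partial\cD\cap\{x\le x_0+1\}$, the function $\dist(z,\partial\cD)$ is $C^2$, and its gradient is the inward normal at the nearest boundary point \cite[Lem.~14.16]{GT}. Take a smooth $\chi:\RP\to[0,1]$ equal to $1$ on $[0,x_0]$ and to $0$ on $[x_0+1,\infty)$. Put
\[
f(z):=x+\Lambda\chi(x)\,k(\dist(z,\partial\cD)),
\]
where $k$ is smooth and non-decreasing, $k(0)=0$, $k'(0)=1$, and $k$ is constant beyond half the width of the collar. On the boundary, $\partial_\phi f=\pa+\Lambda\chi\langle\phi,n\rangle$. By (V) and (R), we may fix $\Lambda$ so large that this is at least $\kappa$.

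Choose $k$ so that $\Lambda(1+2\sup|\chi'|)\sup k\le1$. Then $x\le f\le x+1$, and $\nabla f$ is a positive multiple of $e_x$ plus a non-negative multiple of an inward normal. No inward normal equals $-e_x$, so $\nabla f$ never vanishes. Since $f=x$ for $x\ge x_0+1$, we get $c\le\|\nabla f\|\le C$.

Let $x_1:=x_0+3$. Let $G$ be smooth and convex, with $G'>0$, $G(w)=w$ for $w\ge x_1$, and $G''=\Lambda'G'$ on $[0,x_0+2]$. Put $\xi:=G(f)$. Then $\cG\xi=G'(f)\cG f+\frac12G''(f)\|\nabla f\|_\Sigma^2$. This is non-negative on $\{x\le x_0+1\}$ if $\Lambda'$ is large, and elsewhere because $\cG f=0$. The other properties follow from those of $f$ and from $G(w)\ge w$.
\end{proof}

Thus $\xi(Z_t)-\xi(z)$ dominates a continuous local martingale whose quadratic variation grows at rate at least $c$. Representing it as a time-changed Brownian motion gives
\begin{equation}\label{eq:tight}
\Pr_z(\sigma_r>t)\le C(r-x)/\sqrt t,\qquad z\in S_x,\ r\ge x\vee x_1 .
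\end{equation}
In particular, all passage times are finite.

\subsection{Crossing a window}

Put $K:=8\|\phi\|_\infty/\kappa\ge8$. The \emph{window} of a level $u>0$ is $[u,u']$, where $u':=u+2Kb(u)$. Call $u$ \emph{good} if $b\ge b(u)/2$ on its window. Good levels are plentiful.

\begin{lemma}\label{lem:good}
For each $x>0$ there is a good $u\le x$ such that
\[
b(u)\ge b(x)/(4Km),\qquad x-u\le4Kb(u),\qquad u'\le x+b(x)/2 .
\]
\end{lemma}

The next estimate gives both long delays and loss of memory in a good window.

\begin{proposition}\label{prop:window}
There exist $x_2\ge x_1$, $p\in(0,1/2)$ and $\lambda>0$ with the following property. For every good $u\ge x_2$ there is a probability measure $\nu$ on $S_{u'}$ such that
\begin{equation}\label{eq:window}
\Pr_z\bigl(\sigma_{u'}>t\,b(u)^2,\ Z_{\sigma_{u'}}\in\cdot\,\bigr)\ge pe^{-\lambda t}\nu(\cdot),\qquad z\in S_u,\ t\ge0 .
\end{equation}
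\end{proposition}

\begin{proof}
Write $a:=b(u)$ and $z_*:=(u+a,0)$. Define
\[
q(z):=\frac{(\xi(z)-u-a)^2}{K^2a^2}+\frac{\|y\|^2}{4a^2},\qquad E:=\{z\in\cD:q(z)<1\}.
\]
Then $E\subset\{x<u'\}$, and $q\le1/2$ on $S_u$. We claim that, if $x_2$ is large enough,
\begin{equation}\label{eq:q}
\partial_\phi q\le0\ \text{ on }E\cap\partial\cD,\qquad a^2\cG q\le C\ \text{ and }\ a^2\|\nabla q\|_\Sigma^2\ge cq\ \text{ on }E .
\end{equation}
We have
\[
a^2\partial_\phi q=2K^{-2}(\xi-u-a)\,\partial_\phi\xi+\tfrac12\langle\phi_\perp,y\rangle .
\]
If $x\ge u+a$, the first term is at most $2a\|\phi\|_\infty/K=\kappa a/4$, and the second is at most $-\kappa a/4$ because $u$ is good. If $x_1\le x\le u+a$, both terms are non-positive. If $x\le x_1$, the sum is at most $C-c(u-x_1)$, which is negative for large $u$.

The bound on $\cG q$ holds because $(\xi-u-a)\cG\xi\le0$: indeed $\cG\xi$ is non-negative and vanishes for $x\ge x_1$. The gradient bound is immediate for $x\ge x_1$. For $x\le x_1$ the coordinate $y$ is bounded, so for large $u$ we have $a^2\|\nabla q\|\ge c(u+a-\xi)$ and $a^2q\le C(u+a-\xi)^2$. This proves \eqref{eq:q}.

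Let $O_1$ and $O_2$ be the closed balls about $z_*$ of radii $a/8$ and $a/4$. They lie in the interior of $\cD$, and $q\ge q_0:=(8K)^{-2}$ outside $O_1$. For $\Phi:=(1-q)^k$ with $k\ge2$, \eqref{eq:q} gives $\partial_\phi\Phi\ge0$ and
\[
a^2\cG\Phi\ge k(1-q)^{k-2}\bigl(c(k-1)q-C(1-q)\bigr)\quad\text{on }E .
\]
Fix $k$ so large that the right side is non-negative where $q\ge q_0$. Then $\cG\Phi\ge0$ on $E\setminus O_1$, and $a^2\cG\Phi\ge-\lambda\Phi$ on $E$ with $\lambda:=2Ck$.

Let $\tau\le\sigma_{u'}$ be the exit time from $E$, at which $\Phi$ vanishes. Optional stopping for $e^{\lambda s/a^2}\Phi(Z_s)$ and for $\Phi(Z_s)$ gives, for $z\in S_u$ and $\tilde z\in E$,
\[
\E_z[\Phi(Z_{ta^2});\,\tau>ta^2]\ge2^{-k}e^{-\lambda t},\qquad \Pr_{\tilde z}(Z\text{ hits }O_1\text{ before }\tau)\ge\Phi(\tilde z).
\]
By the Markov property, $Z$ visits $O_1$ during $[ta^2,\tau)$ with probability at least $2^{-k}e^{-\lambda t}$.

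Finally we use the Krylov--Safonov Harnack inequality \cite[Cor.~9.25]{GT}: a non-negative solution of $\cG f=0$ in the interior of $O_2$ satisfies $\inf_{O_1}f\ge cf(z_*)$, where $c$ depends only on $d$ and the ellipticity bounds. The Dirichlet problem in $O_2$ with continuous data has a classical solution \cite[Thm~6.13]{GT}. Hence the exit law from $O_2$, started anywhere in $O_1$, dominates $c$ times the exit law started at $z_*$. The strong Markov property now gives \eqref{eq:window}, with $\nu$ the law of $Z_{\sigma_{u'}}$ under $\Pr_{z_*}$.
\end{proof}

\subsection{Lyapunov function}

Put $A:=40K$ and $\rho_0:=2x_2+\max_{[0,x_2]}b$. For a small constant $\eps_0\in(0,1/A]$, fixed below, define
\[
\rho(x):=\max\Bigl\{\rho_0,\ \max_{w\le x}\,(b(w)+\eps_0w)\Bigr\}-\eps_0x,\qquad F(x):=\int_0^x\rho(w)\,\ud w .
\]
The function $\rho$ is positive and locally Lipschitz, with $\rho\ge b$ and $\rho'\ge-\eps_0$. Also $\rho\ge x_2$ on $[0,x_2]$, and $\|y\|\le\rho(\xi(z))$ on $\cD$. Put
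\[
M(x,r):=\max_{[x,r]}\rho,\qquad M(r):=M(0,r)=\rho_0\vee\max_{[0,r]}b .
\]

\begin{lemma}\label{lem:rho}
Let $\ell\in\{1,3\}$, $r\ge x_2$ and $0\le x\le r$.
\begin{itemize}
\item[(i)] $\int_x^r\rho^\ell\le C\int_x^rb^\ell+C\rho(x)^{\ell+1}$.
\item[(ii)] There are finitely many good levels $u_j$, with disjoint windows contained in $[x\vee x_2,r]$, such that $\sum_jb(u_j)^{\ell+1}\ge c\int_x^rb^\ell-CM(r)^{\ell+1}$.
\end{itemize}
\end{lemma}

Fix $K_1\ge3$ with $K_1\inf\partial_\phi\xi\ge2\|\phi\|_\infty$, and define
\[
U(z):=K_1F(\xi(z))+\|y\|^2 .
\]
Since $F'$ is locally Lipschitz, It\^o's formula applies in its It\^o--Tanaka form. It gives $U(Z_t)=U(z)+N_t+I_t$, where $N$ is a local martingale and
\[
\ud I=\bigl[K_1\rho(\xi)\cG\xi+\tfrac12K_1\rho'(\xi)\|\nabla\xi\|_\Sigma^2+\tr\Sigma_\perp\bigr]\ud t+\bigl[K_1\rho(\xi)\partial_\phi\xi+2\langle\phi_\perp,Y\rangle\bigr]\ud L .
\]
The second bracket is non-negative, and the first is at least $\delta-C\eps_0$. Moreover $\ud[N]\le C_1\rho(\xi)^2\,\ud t$. Neither $C$ nor $C_1$ depends on $\eps_0$. With $\delta_1:=\delta/4$, we may therefore fix $\eps_0$ so that
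\begin{equation}\label{eq:U}
\ud I\ge2\delta_1\,\ud t\qquad\text{and}\qquad 3C_1\eps_0\le\delta_1 .
\end{equation}
Write $h_r(z):=\E_z\sigma_r$.

\begin{proposition}\label{prop:moments}
There is $\theta>0$ such that the following hold for $r\ge x_2$, $x\le r$ and $z\in S_x$.
\begin{itemize}
\item[(i)] $c(B(r)-B(x))-CM(r)^2\le h_r(z)\le C\bigl(B(r)-B(x)+\rho(x)^2+b(r)^2\bigr)$.
\item[(ii)] If $r-x\le A\rho(r)$, then $\E_z\sigma_r^4\le C\rho(r)^8$ and $\E_z\exp(\theta\sigma_r/M(r)^2)\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Optional stopping and \eqref{eq:U} give
\begin{equation}\label{eq:mean}
2\delta_1h_r(z)\le K_1(F(r)-F(x))+b(r)^2 ,
\end{equation}
and the upper bound follows from Lemma~\ref{lem:rho}(i). By \eqref{eq:window}, crossing the window of a good $u\ge x_2$ takes mean time at least $pe^{-\lambda}b(u)^2$. So Lemma~\ref{lem:rho}(ii) gives the lower bound.

(ii) Put $a:=\rho(r)$. Since $A\eps_0\le1$, we have $\rho\le2a$ on $[x,r]$, so $F(r)-F(x)\le2Aa^2$. For $t\le\sigma_r$ let
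\[
G_t:=F(r)-F(\xi(Z_t))\ge0,\qquad R_t:=K_1G_t-\|Y_t\|^2+a^2/\eps_0 .
\]
From $(\rho^2)'\ge-2\eps_0\rho$ we get $\rho(\xi)^2\le a^2+2\eps_0G$. Hence $R\ge G+a^2/(2\eps_0)\ge\rho(\xi)^2/(2\eps_0)$, and so $\ud[N]\le2C_1\eps_0R\,\ud t$. As $\ud R=-\ud N-\ud I$, the finite variation part of $\ud(R_t+\delta_1t)^4$ is at most
\[
(R_t+\delta_1t)^3(-4\delta_1+12C_1\eps_0)\,\ud t\le0 .
\]
Therefore $\delta_1^4\E_z\sigma_r^4\le R_0^4\le Ca^8$.

Write $M:=M(r)$. For $t\le\sigma_r$ we have $-N_t\ge2\delta_1t-CM^2$ and $[N]_t\le C_1M^2t$. With $\vartheta:=\delta_1/(C_1M^2)$, the supermartingale $\exp(-\vartheta N_t-\frac12\vartheta^2[N]_t)$ is thus at least $c\exp(\vartheta\delta_1t)$. This gives the second bound, with $\theta=\delta_1^2/C_1$.
\end{proof}

\subsection{Explosion}

\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
If $B(\infty)<\infty$, then $b$ is bounded by \eqref{eq:slope}, and $F(\infty)<\infty$ by Lemma~\ref{lem:rho}(i). Let $r\to\infty$ in \eqref{eq:mean} to get $\sup_z\E_z\taue<\infty$.

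Suppose that $B(\infty)=\infty$ and $z\in S_x$. Take finitely many good levels $u_j\ge x\vee x_2$ with disjoint windows. By \eqref{eq:window} with $t=1$ and the strong Markov property,
\[
\E_ze^{-\taue}\le\prod_j\bigl(1-pe^{-\lambda}(1-e^{-b(u_j)^2})\bigr)\le\exp\Bigl(-c\sum_j\bigl(b(u_j)^2\wedge1\bigr)\Bigr).
\]
If $b$ is bounded, Lemma~\ref{lem:rho}(ii) makes the last sum arbitrarily large. If $b$ is unbounded, Lemma~\ref{lem:good} gives arbitrarily large good levels with $b(u)\ge1$, with the same effect. Hence $\E_ze^{-\taue}=0$.
\end{proof}

\section{Concentration of passage times}\label{sec:conc}

The main result of this section says that $\sigma_r$ behaves like the weighted sum described in the introduction.

\begin{theorem}\label{thm:conc}
Let $r\ge x_2$, $x\le r$ and $z\in S_x$.
\begin{itemize}
\item[(i)] $|h_r(z)-T(r)+T(x)|\le CM(x,r)^2$.
\item[(ii)] $c(\Gamma(r)-\Gamma(x))-CM(r)^4\le\Var_z\sigma_r\le C\bigl(\Gamma(r)-\Gamma(x)+M(x,r)^4\bigr)$.
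\item[(iii)] $\E_z\exp\bigl(\vartheta(\sigma_r-h_r(z))\bigr)\le C\exp(C\vartheta^2\Gamma(r))$ whenever $|\vartheta|\le c/M(r)^2$.
\item[(iv)] If $\Var_z\sigma_r>0$, the Kolmogorov distance between the law of $(\sigma_r-h_r(z))/\sqrt{\Var_z\sigma_r}$ and $N(0,1)$ is at most
\[
C\bigl(M(r)^4(\Gamma(r)+M(r)^4)/(\Var_z\sigma_r)^2\bigr)^{1/5}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $x<r$.

\emph{Step 1: blocks.} Put $w_0:=x$ and
\[
w_{k+1}:=r\wedge\inf\{w>w_k:w-w_k\ge A\rho(w)\},\qquad a_k:=\rho(w_{k+1}).
\]
Since $\rho$ is bounded below on $[x,r]$, there is a first $J$ with $w_J=r$. We have $w_{k+1}-w_k\le Aa_k$, with equality for $k\le J-2$. On $[w_k,w_{k+1}]$ we have $(w-w_k)/A\le\rho(w)\le2a_k$. Integrating the cube of the lower bound and using Lemma~\ref{lem:rho}(i),
\begin{equation}\label{eq:sum4}
\sum_{k<J}a_k^4\le C\bigl(\Gamma(r)-\Gamma(x)+M(x,r)^4\bigr).
\end{equation}

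For $k\le J-2$, apply Lemma~\ref{lem:good} at $w:=w_{k+1}-2a_k$. The resulting good level $u$ has $u'\le w_{k+1}$ and
\[
w-u\le4K\rho(u)\le4K\bigl(2a_k+\eps_0(w-u)\bigr).
\]
Hence $w-u\le9Ka_k$ and $u\ge w_k+30Ka_k$. Also $u\ge x_2$, because $2a_k\ge\rho(w_k)\ge x_2$ if $w_k<x_2$. So the block $[w_k,w_{k+1}]$ contains a window to which Proposition~\ref{prop:window} applies.

Let $\zeta_k:=Z_{\sigma_{w_k}}$. By \eqref{eq:window} with $t=0$, for $k\le J-2$ the law of $\zeta_{k+1}$ given $\zeta_k$ dominates $p$ times a probability measure that does not depend on $\zeta_k$. Each of these transitions therefore contracts the oscillation of a bounded function by the factor $1-p$.

\emph{Step 2: oscillations.} Let $\omega_k$ be the oscillation of $h_r$ on $S_{w_k}$, so that $\omega_J=0$. The strong Markov property, Proposition~\ref{prop:moments}(ii) and Step 1 give $\omega_k\le Ca_k^2+(1-p)\omega_{k+1}$. Put
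\[
g_k:=\sum_{k\le j<J}(1-p)^{j-k}a_j^2 .
\]
Then $\omega_k,\omega_{k+1}\le Cg_k$. Moreover, by Young's convolution inequality for the second bound,
\begin{equation}\label{eq:g}
g_k\le M(x,r)^2/p,\qquad \sum_kg_k^2\le p^{-2}\sum_ka_k^4 .
\end{equation}
The difference $T(r)-T(x)=\E_0h_r(Z_{\sigma_x})$ is an average of $h_r$ over $S_x$. So the bound on $\omega_0$ proves (i).

\emph{Step 3: martingale differences.} Put $\tau_k:=\sigma_{w_{k+1}}-\sigma_{w_k}$ and
\[
\Delta_k:=\tau_k+h_r(\zeta_{k+1})-h_r(\zeta_k).
\]
These are martingale differences with sum $\sigma_r-h_r(z)$. Write $\E^k$ for expectation given $\cF_{\sigma_{w_k}}$. Then $|\Delta_k|\le\tau_k+\E^k\tau_k+\omega_{k+1}\le\tau_k+Cg_k$. By Proposition~\ref{prop:moments}(ii) and \eqref{eq:g},
\[
\E^k\Delta_k^4\le Cg_k^4,\qquad \E^k\exp(\theta|\Delta_k|/M(r)^2)\le C .
\]
With \eqref{eq:sum4} and \eqref{eq:g}, the first bound gives the upper bound in (ii). For $|\vartheta|\le\theta/(2M(r)^2)$, the Cauchy--Schwarz inequality gives
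\[
\E^ke^{\vartheta\Delta_k}\le1+\vartheta^2\,\E^k\bigl[\Delta_k^2e^{|\vartheta\Delta_k|}\bigr]\le\exp(C\vartheta^2g_k^2).
\]
Multiplying over $k$ proves (iii).

Let $v_k:=\E^k\Delta_k^2$. The Heyde--Brown inequality \cite{HB} bounds the Kolmogorov distance in (iv) by an absolute constant times
\[
\Bigl((\Var_z\sigma_r)^{-2}\Bigl[\sum_k\E_z\Delta_k^4+\Var_z\sum_kv_k\Bigr]\Bigr)^{1/5}.
\]
Now $v_k$ is a function of $\zeta_k$ bounded by $Cg_k^2$. By Step 1, the covariance of $v_j$ and $v_k$ is at most $C(1-p)^{|k-j|}g_j^2g_k^2$ in absolute value. So the square bracket is at most $C\sum_kg_k^4\le CM(r)^4\sum_kg_k^2$, and (iv) follows.

\emph{Step 4: lower bound on the variance.} Let $u\ge x_2$ be good with $u'\le r$, put $a:=b(u)$, and start $Z$ on $S_u$. Let $\mu$ be a median of $h_r$ under the measure $\nu$ in \eqref{eq:window}. By \eqref{eq:tight}, there is a constant $t_0$ such that $\sigma_{u'}>t_0a^2$ has probability at most $p/4$. By \eqref{eq:window}, the events
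\[
\{\sigma_{u'}\le t_0a^2,\ h_r(Z_{\sigma_{u'}})\le\mu\}\quad\text{and}\quad\{\sigma_{u'}>(t_0+1)a^2,\ h_r(Z_{\sigma_{u'}})\ge\mu\}
\]
have probabilities at least $p/4$ and $\frac12pe^{-\lambda(t_0+1)}$. Hence $\sigma_{u'}+h_r(Z_{\sigma_{u'}})$ has variance at least $ca^4$.

Now start from $z$. We have shown that the increment of the martingale $\E_z[\sigma_r\mid\cF_t]$ across any such window in $[x,r]$ has variance at least $cb(u)^4$. Increments across disjoint windows are orthogonal, so Lemma~\ref{lem:rho}(ii) completes the proof of (ii).
\end{proof}

\section{Strong laws and fluctuations}\label{sec:limits}

From now on $B(\infty)=\infty$, and constants may also depend on the starting point $z\in S_x$. Put $\Theta_r:=\sigma_r-T(r)$, where $r\ge x\vee x_2$.

By the strong Markov property, the continuous martingale $\E_z[\sigma_r\mid\cF_t]$ equals $t+h_r(Z_t)$ for $t\le\sigma_r$. This holds at every stopping time, and hence for all $t$ simultaneously by optional section. Theorem~\ref{thm:conc}(i) now gives
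\begin{equation}\label{eq:star}
\bigl|t-T(X_t)-\E_z[\Theta_r\mid\cF_t]\bigr|\le CM(X_t,r)^2,\qquad t\le\sigma_r .
\end{equation}
This bound transfers results on passage times to the position $X_t$. In particular, $|\E_z\Theta_r|\le CM(r)^2$. Conditioning at $\sigma_r$ and using Theorem~\ref{thm:conc}(i) and (ii), we also obtain
\begin{equation}\label{eq:incr}
\E_z(\Theta_{\tilde r}-\Theta_r)^2\le C\bigl(\Gamma(\tilde r)-\Gamma(r)+M(r,\tilde r)^4\bigr),\qquad \tilde r\ge r .
\end{equation}

\subsection{Laws of large numbers}

Define $r_n$ by $B(r_n)=2^n$, and let $b_n:=\max_{[r_{n-1},r_n]}b$.

\begin{lemma}\label{lem:test}
The following are equivalent, and each implies $b^2=o(B)$:
\begin{itemize}
\item[(a)] condition \eqref{eq:I};
\item[(b)] $\sum_{n\ge1}\exp(-\eps2^n/b_n^2)<\infty$ for all $\eps>0$;
\item[(c)] $\sum_{n\ge1}\exp(-\eps2^n/M(r_n)^2)<\infty$ for all $\eps>0$.
\end{itemize}
\end{lemma}

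\begin{proof}[Proof of Theorem~\ref{thm:lln}]
\emph{Sufficiency.} Let $\eta\in(0,1]$. Apply Doob's inequality to the exponentials of $\E_z[\sigma_r\mid\cF_t]-h_r(z)$, using Theorem~\ref{thm:conc}(iii) with $\vartheta=\pm c\eta/M(r)^2$ and the bound $\Gamma\le M^2B$. Together with \eqref{eq:star}, this gives
\begin{equation}\label{eq:max}
\Pr_z\Bigl(\sup_{t\le\sigma_r}|t-T(X_t)|\ge\eta B(r)\Bigr)\le C\exp\Bigl(-c\eta^2\frac{B(r)}{M(r)^2}\Bigr).
\end{equation}
(The errors of order $M(r)^2$ can be absorbed, since the bound is trivial when $\eta B(r)\le CM(r)^2$.)

Suppose that $b^2=o(B)$. Then $M^2=o(B)$, so $T\asymp B$ by Proposition~\ref{prop:moments}(i). Taking $t=\sigma_r$ in \eqref{eq:max} shows that $\sigma_r/T(r)\to1$ in probability. Given a large $t$, choose $r$ with $T(r)\ge2t$ and $B(r)\le Ct$. Then $\Pr_z(\sigma_r\ge t)\to1$, and \eqref{eq:max} shows that $T(X_t)/t\to1$ in probability.

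If \eqref{eq:I} holds, then Lemma~\ref{lem:test}, \eqref{eq:max} and the Borel--Cantelli lemma give
\[
\sup_{t\le\sigma_{r_n}}|t-T(X_t)|=o(2^n),\quad\text{a.s.}
\]
In particular $\sigma_{r_n}\asymp2^n$. Considering $t\in[\sigma_{r_{n-1}},\sigma_{r_n}]$, we obtain $T(X_t)/t\to1$, a.s.

\emph{Necessity.} If $f(X_t)/t\to1$, then $\sigma_r/f(r)\to1$, so it suffices to consider passage times. There are two cases.

\emph{Case 1: $b^2\ne o(B)$.} Apply Lemma~\ref{lem:good} along a sequence on which $b^2/B$ is bounded below. After passing to a subsequence, we obtain good levels $u_j\to\infty$ with disjoint windows, such that $a_j:=b(u_j)\to\infty$ and $B(u_j)\le Ca_j^2$. By Proposition~\ref{prop:moments}(i), $\E_z\sigma_{u_j}\le Ca_j^2$. With \eqref{eq:tight}, this shows that $\sigma_{u_j'}/a_j^2$ is tight.

Suppose that $\sigma_r/f(r)\to1$, either in probability or on an event of positive probability. Tightness forces $f(u_j')=O(a_j^2)$. By \eqref{eq:window},
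\[
\Pr_z\bigl(\sigma_{u_j'}>2f(u_j')\bigm|\cF_{\sigma_{u_j}}\bigr)\ge c'>0
\]
for all large $j$. This contradicts convergence in probability. By L\'evy's conditional Borel--Cantelli lemma, these events occur infinitely often, a.s., which contradicts the other mode of convergence too.

\emph{Case 2: $b^2=o(B)$, but \eqref{eq:I} fails.} Suppose that $\sigma_r/f(r)\to1$ with positive probability. By the weak law, $f\sim T$. By Lemma~\ref{lem:test}, $\sum_n\exp(-\eps2^n/b_n^2)=\infty$ for some $\eps>0$. Let $y_n\in[r_{n-1},r_n]$ satisfy $b(y_n)=b_n$, and let $u_n$ be the good level that Lemma~\ref{lem:good} assigns to $y_n$. Thus $b(u_n)\ge cb_n$.

The points $u_n,u_n',y_n$ lie within $4Kb(u_n)$ of one another. Since $M^2=o(B)$, it follows that $B(u_n)\sim B(u_n')\sim B(y_n)$. So for large $n$ the windows with indices of the same parity are disjoint. Also $T(u_n')-T(u_n)=o(2^n)$, by Proposition~\ref{prop:moments}(i). On the event $\{\sigma_r/T(r)\to1\}$ we therefore have $\sigma_{u_n'}-\sigma_{u_n}=o(2^n)$.

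On the other hand, for a small enough $\eta>0$, \eqref{eq:window} gives
\[
\Pr_z\bigl(\sigma_{u_n'}-\sigma_{u_n}>\eta2^n\bigm|\cF_{\sigma_{u_n}}\bigr)\ge p\exp(-\eps2^n/b_n^2).
\]
The right side is not summable along one of the two parities. By L\'evy's lemma these delays occur infinitely often, a.s., a contradiction.
\end{proof}

\subsection{The speed}

\begin{lemma}\label{lem:smooth}
Under (D$_*$) there is a positive $\tilde b\in C^2(\RP)$ with $\tilde b/b\to1$, $\tilde b'\to0$ and $\tilde b\tilde b''\to0$. Moreover $b^2=o(B)$, and $b^4=o(\Gamma)$ if $\Gamma(\infty)=\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
We first show that a bounded region contributes little. For $x_3\ge x_1$ put
\[
\mathcal O_r:=\int_0^{\sigma_r}\mathbf 1\{X_t\le x_3\}\,(\ud t+\ud L_t).
\]
Given $\eta>0$, take a compactly supported Lipschitz function $k\ge0$ on $\RP$ with $k(w)=1+w$ on $[0,x_3]$ and $k'\ge-\eta$ everywhere. Its primitive $G$ is bounded. It\^o's formula for $G(\xi(Z))$ and Lemma~\ref{lem:xi} give $c\,\E_0\mathcal O_r\le\sup G+C\eta T(r)$. Since $\eta$ is arbitrary and $T(r)\to\infty$, we get $\E_0\mathcal O_r=o(T(r))$.

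Now fix $\eta\in(0,v\wedge1)$ and define
\[
U_\pm(z):=(1\pm\eta)\int_0^x\tilde b(w)\,\ud w+\Psi(z),\qquad \Psi(z):=\tilde b(x)^2\psi(y/\tilde b(x)).
\]
On $\cD$ we have $\nabla_y\Psi=\tilde b\,\nabla\psi(y/\tilde b)$ and $\nabla_y^2\Psi=\nabla^2\psi(y/\tilde b)$, while
\[
\partial_x\Psi=O(|\tilde b\tilde b'|),\qquad \partial_x\nabla_y\Psi=O(|\tilde b'|),\qquad \partial_x^2\Psi=O(\tilde b'^2+|\tilde b\tilde b''|).
\]
The derivatives of $\psi$ are uniformly continuous on bounded sets, so Lemma~\ref{lem:smooth} and (A$_*$) give
\[
\cG U_\pm=v+o(1),\qquad \partial_\phi U_\pm=\tilde b\,(\pm\eta\pa+o(1)).
\]
By (R), we may choose $x_3$ so that $|\cG U_\pm-v|\le\eta$ and $\pm\partial_\phi U_\pm\ge0$ for $x\ge x_3$. Also $U_\pm=(1\pm\eta+o(1))B(r)$ on $S_r$. Optional stopping at $\sigma_r$ yields
\begin{align*}
(1+\eta+o(1))B(r)&\ge(v-\eta)T(r)-C_\eta\E_0\mathcal O_r,\\
(1-\eta+o(1))B(r)&\le(v+\eta)T(r)+C_\eta\E_0\mathcal O_r .
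\end{align*}
Letting $r\to\infty$ and then $\eta\to0$ gives $T\sim B/v$. The same holds for $\E_z\sigma_r$, by Theorem~\ref{thm:conc}(i). The claims about $B(X_t)$ now follow from Theorem~\ref{thm:lln}. They extend to $B(\|Z_t\|)$, because $X\le\|Z\|\le X+b(X)$ and
\[
B(w+b(w))-B(w)\le M(w+b(w))^2=o\bigl(B(w+b(w))\bigr).
\]

Finally, assume \eqref{eq:I} and (A). Write $X_t=x+\tilde N_t+\int_0^t\pa\,\ud L$, where $\tilde N$ is a martingale with $[\tilde N]_t\le Ct$. Almost surely, for large $n$ and $t\in[\sigma_{r_{n-1}},\sigma_{r_n}]$, we have $t\le C2^n$ and $X_t\ge B(X_t)/M(r_n)\ge c2^n/M(r_n)$. The exponential martingale inequality gives
\[
\Pr_z\Bigl(\sup_{t\le C2^n}|\tilde N_t|\ge\eta2^n/M(r_n)\Bigr)\le2\exp\bigl(-c\eta^22^n/M(r_n)^2\bigr),
\]
which is summable by Lemma~\ref{lem:test}. Hence $\tilde N_t/X_t\to0$, a.s. Since $X_t\to\infty$ and $\pa\to s_0$, we conclude that $X_t\sim s_0L_t$.
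\end{proof}

\subsection{Fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{Part (ii).} By Lemma~\ref{lem:rho}(i), $\int_0^\infty\rho^3<\infty$. Since $\rho'\ge-\eps_0$, it follows that $\rho(w)\to0$. In particular $b$ is bounded, so \eqref{eq:I} holds and $X_t\to\infty$, a.s. By \eqref{eq:incr}, $\Theta_r$ converges in $L^2$ to some $\Theta$. By Doob's inequality, $\E_z[\Theta_r\mid\cF_t]\to\E_z[\Theta\mid\cF_t]$ uniformly in $t$, a.s., along a subsequence. So \eqref{eq:star} gives
\[
\bigl|t-T(X_t)-\E_z[\Theta\mid\cF_t]\bigr|\le C\sup_{w\ge X_t}\rho(w)^2\qquad\text{for all }t\ge0 .
\]
Martingale convergence now shows that $t-T(X_t)\to\Theta$, a.s.

Fix a good $u\ge x\vee x_2$. The last display gives $\E_z[\Theta\mid\cF_{\sigma_{u'}}]\ge\sigma_{u'}-C$. By Jensen's inequality and \eqref{eq:window}, $\E_ze^{\vartheta\Theta}=\infty$ for $\vartheta>\lambda/b(u)^2$.

\emph{Part (i), sufficiency.} Here $M^4=o(\Gamma)$. Theorem~\ref{thm:conc}(ii) gives $V\asymp\Gamma$. Theorem~\ref{thm:conc}(iv) and the bound $|\E_z\Theta_r|\le CM(r)^2$ give $\Theta_r/\sqrt{V(r)}\Rightarrow N(0,1)$.

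For the second limit, put $r:=\hat r_t$ and $s:=\sqrt{\Gamma(r)}$. By Proposition~\ref{prop:moments}(i), any jump of $T$ at $r$ is at most $CM(r)^2$, so $T(r)=t+o(s)$. Fix a large $Q$, define $\tilde r$ by $B(\tilde r)=B(r)+Qs$, and write $M:=M(\tilde r)$. Then $\Gamma(\tilde r)\le s^2+QsM^2$ and $M^4=o(\Gamma(\tilde r))$. Hence $\Gamma(\tilde r)\sim s^2$ and $M^2=o(s)$. By \eqref{eq:incr}, $\Theta_{\tilde r}-\Theta_r=o(s)$ in $L^2$.

Proposition~\ref{prop:moments}(i) gives $cQs-o(s)\le T(\tilde r)-t\le CQs+o(s)$. By Chebyshev's inequality, $\Pr_z(\sigma_{\tilde r}<t)\le C/Q^2+o(1)$. Next, Theorem~\ref{thm:conc}(ii) and Proposition~\ref{prop:moments}(i) show that $\Var_{\tilde z}\sigma_{\tilde r}\le CM^2(h_{\tilde r}(\tilde z)+M^2)$ for all $\tilde z$ to the left of level $\tilde r$. Applying this at $\tilde z=Z_t$,
\[
\E_z\bigl(\Theta_{\tilde r}-\E_z[\Theta_{\tilde r}\mid\cF_t]\bigr)^2\le CM^2\bigl(\E_z(\sigma_{\tilde r}-t)^++M^2\bigr)=o(s^2).
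\]
With \eqref{eq:star}, these estimates show that
\[
\limsup_{t\to\infty}\Pr_z\bigl(|t-T(X_t)-\Theta_r|>\eta s\bigr)\le C/Q^2\qquad\text{for every }\eta>0 .
\]
Letting $Q\to\infty$ proves the second limit.

\emph{Part (i), necessity.} By the convergence of types theorem, it suffices to find some centring and scaling under which a subsequence of the $\sigma_r$, with $r\to\infty$, has a non-constant, non-Gaussian limit. If $\Gamma(\infty)<\infty$, the proof of (ii) provides this.

Otherwise $\Gamma(\infty)=\infty$ and $b^4\ne o(\Gamma)$. Lemma~\ref{lem:good} then gives good levels $u_j\to\infty$ with $a_j:=b(u_j)\to\infty$ and $\Gamma(u_j)\le Ca_j^4$. Applying \eqref{eq:slope} at a point where $b$ attains its maximum on $[0,u_j]$ shows that
\[
M(u_j)^4\le C(1+\Gamma(u_j)+a_j^4)\le Ca_j^4 .
\]
By Theorem~\ref{thm:conc}, $\Theta_{u_j}/a_j^2$ is bounded in $L^2$. By \eqref{eq:tight}, the variables $(\sigma_{u_j'}-T(u_j))/a_j^2$ are therefore tight. By \eqref{eq:window}, they exceed any $t\ge0$ with probability at least $ce^{-\lambda t}$. Any subsequential limit inherits this tail bound, and so is neither constant nor Gaussian.
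\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MSW}]
Theorem~\ref{thm:speed} gives $s_0L_t\sim X_t\sim c_1t^{1/(1+\beta)}$, a.s. Apply It\^o's formula to $H(z):=B(x)+s_0\|y\|^2/(2c_0)$, modified near $x=0$ so as to be $C^2$. The hypotheses give
\[
\cG H-v=O(x^{(\beta-1)/2}),\qquad \partial_\phi H=O(x^{(3\beta-1)/2}),\qquad \|\nabla H\|^2=O(x^{2\beta}).
\]
Since $\beta<-1/3$, the exponents $(\beta-1)/(2+2\beta)$, $(3\beta-1)/2$ and $2\beta/(1+\beta)$ are all less than $-1$. So $\int_0^\infty|\cG H-v|\,\ud t$, $\int_0^\infty|\partial_\phi H|\,\ud L$ and the quadratic variation of $H(Z)$ are a.s.\ finite. As $Y_t\to0$, it follows that $t-B(X_t)/v$ converges, a.s.

Comparing with Theorem~\ref{thm:clt}(ii), the deterministic function $T-B/v$ has a finite limit at infinity. So does $B(w)-a_\infty w^{1+\beta}/(1+\beta)$, by the hypothesis on $b$. Hence
\[
X_t^{1+\beta}=c_1^{1+\beta}(t-\Theta-c_2)+o(1),\quad\text{a.s.},
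\]
for a constant $c_2$. Taking the power $1/(1+\beta)$ shows that the limit in the corollary exists and equals $-c_1(\Theta+c_2)/(1+\beta)$.
\end{proof}

\subsection{Deterministic lemmas}\label{sec:det}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Consider the line $l(w):=b(x)/(4Km)+(x-w)/(4K)$. We have $b(0)<l(0)$ and $b(x)>l(x)$. Let $u$ be the last point of $[0,x]$ at which $b=l$. The identity $b(u)=l(u)$ gives the first two inequalities, and also
\[
u'=u+\tfrac12(x-u)+b(x)/(2m)\le x+b(x)/(2m).
\]
On $[u,x]$ we have $b\ge l$ by the choice of $u$. On $[x,x+b(x)/(2m)]$ we have $b\ge b(x)/2\ge l$ by \eqref{eq:slope}. Since $l\ge l(u)/2$ on $[u,u']$, the level $u$ is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
(i) On each component of $\{\rho>b\}$, the function $\rho$ is linear with slope $-\eps_0$. The component containing $x$, if there is one, contributes at most $\rho(x)^{\ell+1}/\eps_0$. Any other component meets $[x,r]$, if at all, in an interval whose left end $\alpha$ satisfies $\rho(\alpha)=b(\alpha)$ and whose length is some $h\le b(\alpha)/\eps_0$. On that interval $\int\rho^\ell\le hb(\alpha)^\ell$. By \eqref{eq:slope}, $b\ge b(\alpha)/2$ on an initial part of length $\eps_0h/(2m)$, so $\int\rho^\ell\le C\int b^\ell$ there. Summing over components proves (i).

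(ii) To each $w\in(x,r]$ attach the interval $[u,u+4Kb(u)]$, where $u$ is given by Lemma~\ref{lem:good}. This interval contains $w$ and the window of $u$, and has length at most $4KM(r)$. By Vitali's covering lemma there is a disjoint subfamily, with left ends $u_j$, such that every attached interval meets a member at least half as long as itself. So each $w$ lies in the fivefold enlargement of a member for which $b(w)\le8Km\,b(u_j)$. Hence $\int_x^rb^\ell\le C\sum_jb(u_j)^{\ell+1}$.

Discard the members not contained in $[x\vee x_2,r]$. At most two of them contain an endpoint of this interval, and the others are disjoint subintervals of $[0,x_2]$. Together they contribute at most $CM(r)^{\ell+1}$ to the sum. The remaining family is finite, because $b$ is bounded below on $[x_2,r]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
The integral in \eqref{eq:I} over $[r_{n-1},r_n]$ is at most $\exp(-\eps2^{n-1}/b_n^2)$, so (b) implies (a).

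Conversely, put $a:=b_n\wedge2^{n/2}$ and $\gamma_n:=2^n/a^2\ge1$. Let $b$ attain the value $b_n$ at $w\in[r_{n-1},r_n]$. By \eqref{eq:slope}, $b\ge a/2$ on the interval to the right of $w$ over which $B$ increases by $a^2/(4m)$. This interval lies in $[r_{n-1},r_{n+1}]$, and it contributes at least $e^{-8\eps\gamma_n}/(8m\gamma_n)$ to the integral. Thus (a) implies that $\gamma_n\to\infty$, so that $\gamma_n=2^n/b_n^2$ for large $n$, and that $\sum_ne^{-9\eps\gamma_n}<\infty$ for every $\eps>0$. This gives (b), and also $b^2=o(B)$.

Since $b_n\le M(r_n)$, (c) implies (b). If (b) holds, then $2^j/b_j^2$ is bounded below for $j\ge1$, and
\[
\sum_{n\ge1}e^{-\eps2^n/M(r_n)^2}\le\sum_{n\ge1}e^{-\eps2^n/M(r_0)^2}+\sum_{j\ge1}\sum_{i\ge0}e^{-\eps2^{i+j}/b_j^2}\le C_\eps+C_\eps\sum_{j\ge1}e^{-\eps2^j/b_j^2}.
\]
This gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Put $t_0:=1$ and $t_{k+1}:=t_k+b(t_k)$. Then $t_k\to\infty$, as $b$ is positive and continuous. Take a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Set $\tilde b:=b(1)$ on $[0,1]$, and
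\[
\tilde b(w):=b(t_k)+\bigl(b(t_{k+1})-b(t_k)\bigr)\,\chi\bigl((w-t_k)/b(t_k)\bigr),\qquad w\in[t_k,t_{k+1}].
\]
By (D$_*$), $b=(1+o(1))b(t_k)$ on $[t_k,t_{k+1}]$, which gives the three limits. Finally, $(\tilde b^{\ell+1})'=o(\tilde b^\ell)$, so $b(r)^{\ell+1}=o(\int_0^rb^\ell)$ whenever the integral diverges. Take $\ell=1$ and $\ell=3$.
\end{proof}

\end{document}
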